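\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DC}{\mathbb{C}}
\newcommand{\DP}{\mathbb{P}}
\newcommand{\DQ}{\mathbb{Q}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\numberwithin{equation}{section}

\title[On $K$-stability of Fano threefolds in Family 3.12]{On $K$-stability of $\DP^3$ blown up along a twisted cubic and a line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Denisova's theorem that, with exactly one exception, the blowups of $\DP^3$ along a twisted cubic and a line disjoint from it are $K$-polystable. The main estimate comes from the barycenter of a hexagon.
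\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent By the work of Iskovskikh, Mori and Mukai \cite{Is,MoMu}, smooth complex Fano threefolds form $105$ deformation families. The Calabi Problem of \cite{Book} asks which members of these families are $K$-polystable, or equivalently, which of them carry a K\"ahler--Einstein metric.

This note concerns Family 3.12. Its members are the blowups of $\DP^3$ along the twisted cubic
$$
C=\big\{[x^3:x^2y:xy^2:y^3]\ \big\vert\ [x:y]\in\DP^1\big\}
$$
and a line $L$ that does not meet $C$. For $t\in\DC$, let $X_t$ be the member given by the line
$$
L_t=\{x_0=0,\ x_3=tx_2\}.
$$
The book \cite[\S 5.18, \S 7.7]{Book} shows that $X_0$ and a general member of the family are $K$-polystable, and that $X_1$ is not. Denisova \cite{Denisova} settled the remaining cases, which gave the following result.

\begin{maintheorem*}
A smooth Fano threefold in Family 3.12 is $K$-polystable if and only if it is not isomorphic to $X_1$.
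\end{maintheorem*}

\noindent This theorem was later used in \cite{Moduli} to describe the corresponding component of the $K$-moduli space.

The only earlier proof known to us is the one in \cite{Denisova}. It lists the lines and the quadrics through $C$ that are invariant under a group $\DZ/2\DZ\times\DZ/2\DZ$, and computes two-parameter Zariski decompositions on del Pezzo surfaces of degrees $5$ and $6$. It also uses Fujita's divisorial stability theorem \cite{Fujita2016}, the cone of effective divisors, $\alpha$-invariants, and bounds on the degrees of non-klt curves. The threefolds $X_0$ and $X_1$ are taken from \cite{Book}.

Our proof needs none of these steps, and it includes $X_0$ and $X_1$. It rests on three general results: Zhuang's equivariant criterion, the Abban--Zhuang inequality, and the formula of Blum and Jonsson for toric varieties.

Several ingredients are borrowed. From \cite{Denisova} we take the group, the division of the family by ramification type, and the Zariski decomposition used in Lemma~\ref{lemma:in-E}. Estimating local $\delta$-invariants on the fibers of a del Pezzo fibration is a known technique; see \cite[Proposition 6.1]{Fujita2021} and \cite[Lemma 2.1]{CDF}. The degeneration of $X_1$ to $X_0$ is also known \cite{Book,Moduli}. What we add is the observation that every invariant center meets a toric fiber, where a single estimate handles all centers not lying over $L$.

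\subsection{Plan of the paper}
Section~\ref{section:preliminaries} recalls the three general results. Section~\ref{section:geometry} describes the two surfaces used in the proof and constructs the group. Section~\ref{section:proof} proves the Main Theorem.

\subsection{Plan of the proof}
Let $X\not\cong X_1$ be in Family 3.12. Let $E_L$ be the exceptional surface over $L$, and let $\eta\colon X\to\DP^1$ be induced by the projection from $L$. A group $G\cong\DZ/2\DZ\times\DZ/2\DZ$ acts on $X$, with no fixed points on $L$ or on the base of $\eta$. It suffices to show that $\beta(F)>0$ for each $G$-invariant prime divisor $F$ over $X$. The center $Z$ of $F$ meets every fiber of $\eta$, and there are two cases.
\begin{enumerate}
\item If $Z\not\subset E_L$, we restrict to a general fiber of $\eta$, which is a toric surface (Lemma~\ref{lemma:not-in-E}).
\item If $Z\subset E_L$, we restrict to $E_L\cong\DP^1\times\DP^1$ (Lemma~\ref{lemma:in-E}).
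\end{enumerate}
In both cases the Abban--Zhuang invariant is the average of a function that we can bound pointwise, so we do not have to compute it.

\section{Preliminary results}
\label{section:preliminaries}

\noindent Let $V$ be a smooth projective variety, and let $F$ be a prime divisor over $V$, that is, a prime divisor on a normal birational model $f\colon\widetilde V\to V$. Its center is $f(F)$, and $A_V(F)$ denotes its log discrepancy. For an ample $\DR$-divisor $M$ on $V$, put
$$
S(M;F)=\frac{1}{\vol(M)}\int_0^\infty\vol(f^*M-vF)\,dv.
$$
Let $X$ be a smooth Fano threefold. We write $S_X(F)=S(-K_X;F)$ and $\beta(F)=A_X(F)-S_X(F)$.

\begin{theorem}[{\cite[Corollary 4.14]{Zhuang}}]
\label{theorem:Zhuang}
Let $G\subset\Aut(X)$ be a reductive subgroup, for instance a finite one. If $\beta(F)>0$ for all $G$-invariant prime divisors $F$ over $X$, then $X$ is $K$-polystable.
\end{theorem}

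Let $Y\subset X$ be a smooth irreducible surface, and let $\tau$ be the largest $u$ for which $-K_X-uY$ is pseudo-effective. For $u\in[0,\tau]$, let
$$
-K_X-uY\sim_{\DR}P(u)+N(u)
$$
be the Zariski decomposition. We assume the following properties, which hold in both of our applications:
\begin{itemize}
\item $P(u)$ and $N(u)$ are continuous and piecewise linear in $u$;
\item $P(u)$ is the pullback of a nef divisor by a birational morphism for which $N(u)$ is exceptional;
\item $Y\not\subset\mathrm{Supp}\,N(u)$, and $P(u)\vert_Y$ is ample for $u<\tau$.
\end{itemize}
Define a weight function by
$$
w(u)=\frac{3\big(P(u)\vert_Y\big)^2}{(-K_X)^3}\ \text{ for } 0\leqslant u\leqslant\tau,\qquad w(u)=0\ \text{ for } u>\tau.
$$
For a prime divisor $B$ over $Y$, put
\begin{equation}
\label{equation:SW}
S\big(W^Y_{\bullet,\bullet};B\big)=\int_0^\tau\Big(S\big(P(u)\vert_Y;B\big)+\ord_B\big(N(u)\vert_Y\big)\Big)w(u)\,du.
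\end{equation}
The next theorem is \cite[Theorem 3.3]{AZ} combined with \cite[Corollaries 1.102, 1.108 and 1.110]{Book}. Both parts are also stated in \cite[\S 2]{ACKM}.

\begin{theorem}
\label{theorem:AZ}
Let $F$ be a prime divisor over $X$ with center $Z$.
\begin{enumerate}
\item For every point $p\in Z\cap Y$, one has
$$
\frac{A_X(F)}{S_X(F)}\geqslant\min\Bigg\{\frac{1}{S_X(Y)},\ \inf_B\frac{A_Y(B)}{S\big(W^Y_{\bullet,\bullet};B\big)}\Bigg\},
$$
where $B$ runs over the prime divisors over $Y$ whose centers contain $p$.
\item If $Z$ is a curve contained in $Y$, then
$$
\frac{A_X(F)}{S_X(F)}\geqslant\min\Bigg\{\frac{1}{S_X(Y)},\ \frac{1}{S\big(W^Y_{\bullet,\bullet};Z\big)}\Bigg\}.
$$
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lemma:weight}
One has $\int_0^\tau w(u)\,du=1$. If $\tau\leqslant 2$ and $w(1+t)<w(1-t)$ for $0<t<1$, then $S_X(Y)<1$.
\end{lemma}

\begin{proof}
On each interval of linearity we have $P'(u)=-Y-N'(u)$. We also have $P(u)^2\cdot N'(u)=0$, because $P(u)$ is pulled back by a morphism that contracts the support of $N(u)$. So the function $P(u)^3/(-K_X)^3$ has derivative $-w(u)$. It equals $1$ at $u=0$ and $0$ at $u=\tau$, which gives the first assertion. Integration by parts gives $S_X(Y)=\int_0^\tau uw(u)\,du$. Under the hypotheses of the second assertion, we get
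$$
S_X(Y)-1=\int_0^2(u-1)w(u)\,du=\int_0^1t\big(w(1+t)-w(1-t)\big)dt<0,
$$
as required.
\end{proof}

\begin{theorem}[{\cite[Corollary 7.16]{BJ}}]
\label{theorem:toric}
Let $Y$ be a smooth projective toric variety, let $D_i$ be its torus-invariant prime divisors, and let $v_i$ be the primitive generators of the corresponding rays. Let $M=\sum b_iD_i$ be an ample $\DQ$-divisor, and let $\overline m$ be the barycenter of its polytope $\{m\mid\langle m,v_i\rangle+b_i\geqslant 0\text{ for all }i\}$. Then every prime divisor $B$ over $Y$, torus-invariant or not, satisfies
$$
S(M;B)\leqslant A_Y(B)\cdot\max_i\big(\langle\overline m,v_i\rangle+b_i\big).
$$
\end{theorem}

\noindent Recall that $\langle m,v_i\rangle+b_i$ is the order of vanishing along $D_i$ of the monomial section of $M$ with exponent $m$.

\section{Geometry of Fano threefolds in Family 3.12}
\label{section:geometry}

\subsection{Basic properties}
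Let $\pi\colon X\to\DP^3$ be the blowup of $C$ and $L$, with exceptional surfaces $E_C$ and $E_L$. Let $H$ be the pullback of a plane, and put
$$
T=H-E_L,\qquad Q=2H-E_C,\qquad\text{so that}\qquad -K_X\sim H+T+Q.
$$
The planes through $L$ and the quadrics through $C$ give morphisms $\eta\colon X\to\DP^1$ and $\sigma\colon X\to\DP^2$, and $T$ and $Q$ are the pullbacks of $\mathcal O(1)$ by them. Thus $H$, $T$, $Q$ are nef, and $T$ and $Q$ are not big.

A general plane through $L$ meets $C$ in three non-collinear points. The corresponding fiber of $\eta$ is the blowup of the plane at these points. On this fiber $\sigma$ is given by the conics through the three points, so it is birational. Hence
$$
\zeta=(\eta,\sigma)\colon X\to\DP^1\times\DP^2
$$
is birational. Its relative canonical divisor $R$ is effective and $\zeta$-exceptional, and
\begin{equation}
\label{equation:R}
R\sim K_X+2T+3Q\sim T+2Q-H.
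\end{equation}

\subsection{A general fiber of $\eta$}
Let $Y$ be a fiber as above. We identify it with the blowup of $\DP^2$ at the three coordinate points. Let $\ell$ be the pullback of a line, let $e_1,e_2,e_3$ be the exceptional curves, and put
$$
M_d=d\ell-e_1-e_2-e_3.
$$
This divisor is ample for $d>2$. We have $H\vert_Y\sim\ell$, $T\vert_Y\sim 0$ and $Q\vert_Y\sim M_2$.

\begin{lemma}
\label{lemma:hexagon}
If $2<d\leqslant 3$, then $S(M_d;B)\leqslant\frac d3A_Y(B)$ for every prime divisor $B$ over $Y$.
\end{lemma}

\begin{proof}
By continuity of the volume we may assume that $d\in\DQ$. A monomial of degree $d$ with exponents $m_1,m_2,m_3$ has multiplicity $d-m_i$ at the $i$-th coordinate point. So the polytope of $M_d$ is the hexagon
$$
\big\{m_1+m_2+m_3=d,\quad 0\leqslant m_i\leqslant d-1\big\},
$$
and the orders of vanishing along the six torus-invariant curves are $m_i$ and $d-1-m_i$. The hexagon is invariant under permutations of the $m_i$, so its barycenter is $(\frac d3,\frac d3,\frac d3)$. At this point the six functions take the values $\frac d3$ and $\frac{2d}{3}-1\leqslant\frac d3$. Now apply Theorem~\ref{theorem:toric}.
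\end{proof}

\subsection{The surface $E_L$}
The morphisms $\pi$ and $\eta$ identify $E_L$ with $L\times\DP^1$. We write $(a,b)$ for the class of $(aH+bT)\vert_{E_L}$. Since $E_L$ and $E_C$ are disjoint, $Q\vert_{E_L}$ has class $(2,0)$. In particular $(T+Q)\vert_{E_L}$ is ample, so $\zeta$ does not contract $E_L$. Therefore $R\vert_{E_L}$ is an effective divisor. By \eqref{equation:R}, its class is $(3,1)$.

\begin{lemma}
\label{lemma:quadric}
Let $Z\subset E_L$ be an irreducible curve that dominates both factors of $L\times\DP^1$. Then $\ord_Z(R\vert_{E_L})\leqslant 1$, and $S(M;Z)\leqslant\frac12\min\{a,b\}$ for every ample $\DR$-divisor $M$ of class $(a,b)$.
\end{lemma}

\begin{proof}
Both entries of the class of $Z$ are at least $1$. This gives the first assertion. For the second, assume by symmetry that $a\leqslant b$. Then $\vol(M-vZ)$ is at most $2b(a-v)$ for $v\leqslant a$, and it is zero for $v\geqslant a$. So its integral is at most $a^2b$, while $\vol(M)=2ab$.
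\end{proof}

\subsection{The action of $\DZ/2\DZ\times\DZ/2\DZ$}
Let $V_n$ be the space of binary forms of degree $n$. Restriction to $C$ identifies the linear forms on $\DP^3$ with $V_3$, so $\SL_2(\DC)$ acts on $\DP^3$ preserving $C$. The line $L$ is cut out by two cubics $f,g\in V_3$ with no common root. Their Jacobian
$$
J=f_xg_y-f_yg_x\in V_4
$$
defines the ramification divisor of the triple cover $[f:g]\colon C\to\DP^1$. Hence the roots of $J$ have multiplicity at most $2$, and $J$ has two, three or four distinct roots. For the line $L_t$ we have $f=x^3$ and $g=y^2(y-tx)$, so that
\begin{equation}
\label{equation:J}
J=3x^2y(3y-2tx).
\end{equation}

\begin{lemma}
\label{lemma:group}
If $J$ has exactly three distinct roots, then $X\cong X_1$. Otherwise $C$ and $L$ are preserved by a subgroup $G\cong\DZ/2\DZ\times\DZ/2\DZ$ of $\Aut(\DP^3)$ that has no invariant points and no invariant planes.
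\end{lemma}

\begin{proof}
In the first case, move the double root to $[0:1]$ and a simple root to $[1:0]$. Then the pencil $\langle f,g\rangle$ contains $x^3$ and $y^2(y-tx)$ for some $t\neq0$. After rescaling $x$ we get $L=L_1$.

Otherwise $J$ has two double roots or four simple roots. We can move them to $0,\infty$ or to $\pm\lambda,\pm\lambda^{-1}$, respectively, because the cross-ratio $\big(\frac{\lambda^2-1}{\lambda^2+1}\big)^2$ of the last four points takes every value other than $0,1,\infty$. So we may assume that
$$
J=a(x^4+y^4)+bx^2y^2.
$$
This form is fixed by the two elements $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(iy,ix)$ of $\SL_2(\DC)$.

The Jacobian is a non-zero $\SL_2(\DC)$-equivariant linear map $\Lambda^2V_3\to V_4$. Since $V_4$ is irreducible, this map is onto. Its kernel is one-dimensional, hence a trivial representation, and $\Lambda^2V_3\cong V_4\oplus\DC$. It follows that our two elements fix $f\wedge g$, so they preserve $L$. They act on $\DP^3$ by sending $[x_0:x_1:x_2:x_3]$ to
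$$
[x_0:-x_1:x_2:-x_3]\qquad\text{and}\qquad[x_3:x_2:x_1:x_0].
$$
Let $G$ be the group generated by these two involutions. Their matrices anticommute, so they have no common eigenvector in $\DC^4$ or in its dual.
\end{proof}

\section{Proof of the Main Theorem}
\label{section:proof}

\noindent Suppose first that $J$ has two or four distinct roots, and lift to $X$ the group $G$ of Lemma~\ref{lemma:group}. Let $F$ be a $G$-invariant prime divisor over $X$, and let $Z$ be its center. Since $G$ preserves no point and no plane in $\DP^3$, we have
\begin{equation}
\label{equation:Z}
\dim\pi(Z)\geqslant 1\qquad\text{and}\qquad\eta(Z)=\DP^1.
\end{equation}

\begin{lemma}
\label{lemma:not-in-E}
If $Z\not\subset E_L$, then $\beta(F)>0$.
\end{lemma}

\begin{proof}
Let $Y$ be a general fiber of $\eta$. By \eqref{equation:Z}, there is a point $p\in Z\cap Y$ with $p\notin E_L$. We have $-K_X-uY\sim_{\DR}P(u)+N(u)$, where
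$$
\begin{array}{lll}
P(u)=H+(1-u)T+Q,\quad & N(u)=0 & \text{for } 0\leqslant u\leqslant 1,\\[3pt]
P(u)=(2-u)H+Q, & N(u)=(u-1)E_L\quad & \text{for } 1\leqslant u\leqslant 2.
\end{array}
$$
The divisor $P(u)$ is nef, and for $u\geqslant1$ it is pulled back by the contraction of $E_L$ onto $L$. So this is the Zariski decomposition, and $\tau=2$ because $P(2)=Q$ is not big. Moreover,
$$
P(u)\vert_Y\sim_{\DR}M_{d(u)},\qquad\text{where } d(u)=\min\{3,4-u\}.
$$
Since $M_d^2=d^2-3$, we have $w(1+t)<w(1-t)$ for $0<t<1$. Thus $S_X(Y)<1$ by Lemma~\ref{lemma:weight}.

Let $B$ be a prime divisor over $Y$ whose center contains $p$. Then $\ord_B(N(u)\vert_Y)=0$, because $p\notin E_L$. So \eqref{equation:SW} and Lemma~\ref{lemma:hexagon} give
$$
S\big(W^Y_{\bullet,\bullet};B\big)\leqslant c\,A_Y(B),\qquad\text{where } c=\int_0^2\frac{d(u)}{3}\,w(u)\,du.
$$
The number $c$ does not depend on $B$. It is less than $1$, since $w$ is positive on $[0,2)$ with integral $1$, while $d(u)\leqslant3$ with strict inequality for $u>1$. Hence $\beta(F)>0$ by Theorem~\ref{theorem:AZ}(1).
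\end{proof}

\begin{lemma}
\label{lemma:in-E}
If $Z\subset E_L$, then $\beta(F)>0$.
\end{lemma}

\begin{proof}
Take $Y=E_L$. By \eqref{equation:R}, we have $-K_X-uY\sim_{\DR}P(u)+N(u)$, where
$$
\begin{array}{lll}
P(u)=(1-u)H+(1+u)T+Q,\ & N(u)=0 & \text{for } 0\leqslant u\leqslant 1,\\[3pt]
P(u)=2T+(3-2u)Q, & N(u)=(u-1)R\ & \text{for } 1\leqslant u\leqslant\frac32.
\end{array}
$$
The divisor $P(u)$ is nef, and for $u\geqslant1$ it is pulled back by $\zeta$. So this is the Zariski decomposition, and $\tau=\frac32$ because $P(\frac32)=2T$ is not big. The class of $P(u)\vert_Y$ is $(3-u,1+u)$ for $u\leqslant1$, and $(6-4u,2)$ for $u\geqslant1$.

For $0<t<1$, the numbers $w(1-t)$ and $w(1+t)$ are equal, up to a common positive factor, to $8-2t^2$ and $\max\{8-16t,0\}$. So $S_X(E_L)<1$ by Lemma~\ref{lemma:weight}. This settles the case $Z=E_L$.

If $Z\neq E_L$, then by \eqref{equation:Z} it is a curve that dominates both factors of $L\times\DP^1$. Lemma~\ref{lemma:quadric} gives
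$$
S\big(P(u)\vert_Y;Z\big)+\ord_Z\big(N(u)\vert_Y\big)\leqslant
\begin{cases}
\frac{1+u}{2}&\text{for } 0\leqslant u\leqslant1,\\[3pt]
(3-2u)+(u-1)&\text{for } 1\leqslant u<\frac32.
\end{cases}
$$
The right-hand side is less than $1$ for $u\neq1$. Since $w$ has integral $1$, we get $S(W^Y_{\bullet,\bullet};Z)<1$. Hence $\beta(F)>0$ by Theorem~\ref{theorem:AZ}(2).
\end{proof}

\begin{corollary}
\label{corollary:polystable}
The threefold $X_0$ is $K$-polystable, and so is every smooth member of Family 3.12 that is not isomorphic to $X_1$.
\end{corollary}

\begin{proof}
For these threefolds $J$ has two or four distinct roots, by \eqref{equation:J} and Lemma~\ref{lemma:group}. Now apply Lemmas~\ref{lemma:not-in-E} and \ref{lemma:in-E} and Theorem~\ref{theorem:Zhuang}.
\end{proof}

\begin{lemma}[{cf. \cite[\S 7.7]{Book}}]
\label{lemma:exception}
The threefold $X_1$ is not $K$-polystable.
\end{lemma}

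\begin{proof}
The threefolds $X_t$ form a smooth family over $\mathbb A^1$, obtained by blowing up $\DP^3\times\mathbb A^1$. The $\DC^*$-action
$$
\big([x_0:x_1:x_2:x_3],t\big)\mapsto\big([x_0:\lambda x_1:\lambda^2x_2:\lambda^3x_3],\lambda t\big)
$$
lifts to this family and makes it a test configuration for $X_1$ with central fiber $X_0$. Its Donaldson--Futaki invariant is the Futaki invariant of the induced action on $X_0$. This vanishes, because $X_0$ is $K$-polystable. So if $X_1$ were $K$-polystable, it would be isomorphic to $X_0$, and would admit a non-trivial $\DC^*$-action.

However, a $\DC^*$-action on $X_1$ preserves the class $H$, so it descends to an action on $\DP^3$ that preserves $C$ and $L_1$. This action fixes the three ramification points on $C$ given by \eqref{equation:J}. Therefore it is trivial on $C$, and hence on $\DP^3$.
\end{proof}

\noindent Corollary~\ref{corollary:polystable} and Lemma~\ref{lemma:exception} together give the Main Theorem.

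\end{document}
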